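\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Debates with Many Aspects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the debate design problem of Glazer and Rubinstein (2001). A listener wants to side with the majority of $N$ binary aspects, and two opposed debaters may show her $r$ of them. Glazer and Rubinstein solved the case $N=5$, $r=2$. We solve their two-argument problem asymptotically and prove that both of their conclusions hold for all large $N$: every optimal debate is sequential and violates debate consistency. For each fixed $r\ge2$, the best sequential debate errs with probability
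\[
\frac12-\Bigl(\frac{2}{e\ln 2}+o(1)\Bigr)\frac{(\ln N)^{r-1}}{\sqrt{2\pi N}}.
\]
The shortest debate that never errs has $(1+o(1))\ln N/\ln\ln N$ arguments. The main step is a sharp sensitivity bound for monotone formulas of constant depth.
\end{abstract}

\noindent\textbf{Keywords:} debates, hard evidence, monotone formulas

\noindent\textbf{JEL Classification Codes:} C72, D82, D83

\newpage

\section{Introduction}

Decision makers often rely on opposed parties to bring the relevant facts to their attention. A judge hears two litigants, a committee hears the supporters and the critics of a project, and voters hear two candidates. In each case the parties know far more facts than there is time to present. The quality of the decision therefore depends on the rules of the debate: who speaks when, and which argument is taken to answer which.

\citet{GR01} formulated the choice of these rules as a design problem. Each of $N$ aspects favors one of two debaters. The listener wants to side with the majority, but she can hear only a few arguments. With five aspects and two arguments, Glazer and Rubinstein reach two conclusions. First, a sequential debate is better than both a simultaneous debate and a monologue. Second, every optimal rule violates a natural principle, which they call \emph{debate consistency}: under an optimal rule, there are two aspects such that neither is a winning reply to the other. Their analysis is specific to five aspects. It leaves open what debate can achieve when the aspects are many, and whether the two conclusions are peculiar to a small example.

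In this paper, we answer these questions for large $N$. We measure a debate by its \emph{worth}: the amount by which it beats a coin toss, divided by the amount by which one randomly sampled aspect does. Letting both debaters speak only once, at the same time, has bounded worth. Letting them respond to each other is much better. We construct a family of \emph{tree debates}, in which the early arguments select a question and the last argument answers it. By Theorem~\ref{thm:tree}, there is a tree debate with $r$ arguments whose worth is at least
\begin{equation}\label{eq:target}
\Bigl(\frac{2}{e\ln2}+o(1)\Bigr)(\ln N)^{r-1}.
\end{equation}

Theorem~\ref{thm:opt}, our main result, shows that no sequential debate does better, even in the leading constant. Thus each rebuttal after the first multiplies the optimal worth by $(1+o(1))\ln N$. The theorem also shows that the debaters must alternate after every argument. To prove it, we bound the number of aspects that can be pivotal for the verdict. Known results on Boolean circuits give the order of this number. The difficulty is to avoid losing a constant factor in each round.

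Theorem~\ref{thm:two} returns to the original constraint of two arguments and covers every format. For large $N$, the optimal worth is $(2/e+o(1))\log_2N$, while simultaneous debates, monologues, and consistent sequential debates all have bounded worth. So both conclusions of Glazer and Rubinstein persist, and the margin by which they hold is unbounded.

Finally, we let the debate grow with $N$. By Theorem~\ref{thm:long}, mistakes can be eliminated with $(1+o(1))\ln N/\ln\ln N$ arguments and no fewer. At half of this length, the mistake probability of the best sequential debate falls from nearly $1/2$ to nearly $0$.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:construct} constructs the tree debates, Section~\ref{sec:bound} develops the upper bounds, and Section~\ref{sec:opt} combines the two. Section~\ref{sec:long} treats long debates, and Section~\ref{sec:conc} concludes. Appendix~\ref{sec:proofs} contains the remaining proofs.

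\subsection{Related literature}

The closest paper is \citet{GR01}, whose model we use. \citet{LS95} study full revelation by competing speakers who have limited ability to prove their claims. With a single speaker, \citet{GR04,GR06} derive optimal rules under a cap on verification or on evidence. \citet{BG25} study a sender whose receiver checks one of $N$ binary attributes. They summarize an outcome by the average acceptance probability at each number of good attributes, and they bound its growth by deleting one attribute and averaging. We use the same summary, and our Lemma~\ref{lem:oneshot} is a two-debater version of their Lemma~1.

The correspondence between alternating games and Boolean formulas is classical; see \citet{KW90}. Our tree debates use the random amplifying formulas of \citet{V84}, in the bounded-depth form of \citet{OW07} and \citet{A09}. We tune these formulas to obtain the leading constant, and we implement them in a game whose only messages are pieces of evidence.

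On the side of upper bounds, \citet{B97} shows that circuits of depth $r$ and polynomial size have average sensitivity $O((\ln N)^{r-1})$, which is the order in \eqref{eq:target}. \citet{R18} improves the dependence on depth for formulas, and the lower bounds on length in Theorem~\ref{thm:long} are applications of his theorem. Neither result identifies the constant. For monotone formulas of depth two, the sharp constant is essentially due to \citet{ST13}, who use the random-order argument of \citet{PPZ99}. Our Lemma~\ref{lem:step} is a continuous-time form of that argument. What is new is the coupling in Appendix~\ref{sec:sharp}, which carries the sharp constant through any fixed number of layers.

\section{Model}\label{sec:model}

There are two debaters, Pro and Con, and a listener. There are $N$ aspects, where $N$ is odd. The \emph{state} is the set $S\subseteq[N]=\{1,\dots,N\}$ of aspects that favor Pro. It is uniformly distributed, and both debaters observe it. The correct verdict is for Pro if $|S|>N/2$ and for Con otherwise. Let $\sigma(S)=1$ in the first case and $\sigma(S)=-1$ in the second. We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$.

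An \emph{argument} for Pro is an aspect in $S$ or a blank. An argument for Con is an aspect outside $S$ or a blank. Arguments may be repeated. A \emph{format} is a finite sequence of rounds $(a_1,b_1),(a_2,b_2),\dots$ with $a_t+b_t\ge1$. In round $t$, Pro lists $a_t$ arguments and Con simultaneously lists $b_t$ arguments. Earlier rounds are public. The \emph{length} is $r=\sum_t(a_t+b_t)$. A \emph{debate} consists of a format and a rule that assigns a verdict to each transcript. The listener can in effect forbid an argument by treating it as a blank.

A debate is \emph{one-shot} if it has one round. This includes monologues. It is \emph{sequential} if each round has one argument. In a sequential debate, a \emph{turn} is a maximal run of rounds with the same speaker. The debate is \emph{alternating} if each turn has one argument.

Each debater wants the verdict. In state $S$, a debate is therefore a finite zero-sum game. Let $v(S)$ be its value, the equilibrium probability that Pro wins. The function $v$ is increasing, since enlarging $S$ gives Pro more moves and Con fewer. The probability of a mistake is $1/2-\E[v(S)\sigma(S)]$, and the listener wants to minimize it. If she followed one randomly sampled aspect, then $\E[v\sigma]$ would equal
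\[
\alpha_N=\E\Bigl|\frac{|S|}{N}-\frac12\Bigr|=\frac{1+o(1)}{\sqrt{2\pi N}}.
\]
The \emph{worth} of a debate is $W=\E[v\sigma]/\alpha_N$. Its mistake probability is $1/2-\alpha_NW$.

Let $q_j$ be the average of $v(S)$ over states with $|S|=j$. Define the \emph{slopes}
\[
d_j=N(q_j-q_{j-1})\ge0,\qquad j=1,\dots,N.
\]
Let $w_j=\E[\sigma(S)\one\{|S|\ge j\}]=\P(|S|\ge\max\{j,N+1-j\})$. Since $\E\sigma=0$, we have $\E[v\sigma]=\sum_jw_jd_j/N$ and $\alpha_N=\sum_jw_j/N$. So the worth is a weighted average of the slopes. Call $j$ \emph{central} if $|j-N/2|\le N^{2/3}$. For other $j$, Hoeffding's inequality gives $w_j\le\exp(-2N^{1/3})$. Since $\sum_jd_j\le N$, it follows that
\begin{equation}\label{eq:central}
W\le\max_{j\text{ central}}d_j+o(1).
\end{equation}

Throughout, $\ell=\ln N$ and limits are taken as $N\to\infty$. Except in Theorem~\ref{thm:long} and its proof, the length $r$ is fixed and implicit constants may depend on it.

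\section{Constructing the tree debates}\label{sec:construct}

\subsection{Benchmark: One-shot debates}

If neither debater can respond to the other, then the verdict reacts to the state at a bounded rate.

\begin{lem}[One-shot debates]\label{lem:oneshot}
In a one-shot debate with format $(a,b)$,
\[
q_j-q_{j-1}\le\frac aj+\frac b{N-j+1},\qquad j=1,\dots,N.
\]
Hence a one-shot debate of length $r$ has worth at most $2r+o(1)$.
\end{lem}

\begin{proof}
Fix optimal mixed strategies in every state. Let $x_i(S)$ and $y_i(S)$ be the probabilities that Pro and Con, respectively, list aspect $i$ in state $S$. Take $i\in S$. In state $S$, Con can use his strategy for $S-i$, with $i$ replaced by a blank. Against Pro's strategy for $S$, this gives Pro at least $v(S)$. In state $S-i$, Pro can use her strategy for $S$, with $i$ replaced by a blank. Against Con's strategy for $S-i$, this gives Pro at most $v(S-i)$. The two plays coincide unless one of the original lists contains $i$. Thus
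\[
v(S)-v(S-i)\le x_i(S)+y_i(S-i).
\]
Average over pairs $(S,i)$ with $|S|=j$ and $i\in S$. In every state, $\sum_ix_i\le a$ and $\sum_iy_i\le b$, which gives the first claim. The second follows from \eqref{eq:central}.
\end{proof}

\subsection{Tree debates}\label{sec:tree}

When there are many aspects, a debater has many arguments to choose from, so the choice itself can serve as a message. We use these messages to navigate a tree.

Identify aspect $i$ with the Boolean variable $\one\{i\in S\}$. Consider a tree of OR and AND gates in alternating layers. Pro owns the OR gates and Con owns the AND gates. Let
\[
M=\lfloor N/\ell^2\rfloor,
\]
and suppose that each gate has at most $M$ children. Partition the aspects into $M$ classes, each of size at least $\lfloor\ell^2\rfloor$.

The \emph{tree debate} starts at the root. The owner of the current gate presents an argument. An aspect from the $m$th class moves the debate to the $m$th child. A blank, or a class with no corresponding child, moves it to the first child. A bottom gate is either a constant or an AND or OR of variables. At a constant, the verdict is that constant. At any other bottom gate, the owner wins if and only if he or she presents one of its variables.

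A tree with $r$ layers of gates gives an alternating debate of length $r$. If every class contains arguments for both debaters, then by backward induction $v(S)$ is the value of the root. This condition fails with probability at most $2M2^{-\lfloor\ell^2\rfloor}=o(1/N)$.

We choose the tree at random. Let $u\in(0,1)$ solve $u=(1-u)^M$, and put
\[
L=\ln(1/u),\qquad k=\lfloor L/\ln2\rfloor.
\]
Then $Mu\le L\le Mu/(1-u)$ and $u\to0$. Hence $Le^L\sim M$ and $L\sim\ell$. Call a gate \emph{active} if it is a true AND or a false OR. A gate above the bottom is active if and only if none of its children is.

The bottom gates are drawn independently. With probability $2^ku\le 1$, a bottom gate takes as inputs $k$ independent uniform aspects. Otherwise, it is the inactive constant. Fix a state and let $p=|S|/N$. Suppose that the gates in layers $2,\dots,h$ have $M$ children each, where layer $1$ is the bottom. Write the probability that a gate in layer $h$ is active as $ue^{z_h}$. Then $z_1=k\ln(2p)$ if the bottom gates are ANDs, and $z_1=k\ln(2-2p)$ if they are ORs. By independence, each further layer applies the map
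\begin{equation}\label{eq:psi}
\psi(z)=M\ln\frac{1-ue^z}{1-u},\qquad\text{where}\quad\psi(0)=0,\quad\psi'(z)=-\frac{Mue^z}{1-ue^z}.
\end{equation}
So each layer multiplies a small imbalance by about $-L$.

\begin{thm}[Worth of tree debates]\label{thm:tree}
For each $r\ge2$, there is a tree debate of length $r$ with worth at least
\[
\Bigl(\frac{2}{e\ln2}-o(1)\Bigr)(\ln N)^{r-1}.
\]
\end{thm}

\begin{proof}
Let the root be an OR gate with $M_0=\lfloor1/u\rfloor\le M$ children. Give all other gates above the bottom $M$ children. The root is true with probability
\[
F(p)=1-(1-ue^{z_{r-1}})^{M_0},
\]
which is increasing in $p$. If $|p-1/2|\le N^{-1/3}$, then \eqref{eq:psi} gives $z_h=O(\ell^hN^{-1/3})=o(1)$ for $h<r$. By the chain rule, uniformly over this range,
\[
F'(p)=(1+o(1))\cdot2k\cdot L^{r-2}\cdot e^{-1}=\Bigl(\frac{2}{e\ln2}+o(1)\Bigr)\ell^{r-1}.
\]
Averaged over the random tree, $\E[v\sigma]$ equals
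\[
\E\bigl[\bigl(F(|S|/N)-F(1/2)\bigr)\sigma(S)\bigr]+o(1/N).
\]
The integrand is nonnegative, and $|S|/N$ leaves the range above with probability $o(1/N)$. Thus the average is at least $(1-o(1))F'(1/2)\alpha_N$. Some tree does at least as well as the average.
\end{proof}

\section{Bounding sequential debates}\label{sec:bound}

We now bound the slopes of an arbitrary sequential debate. We write its value as a formula and count the aspects that are pivotal for each gate.

\subsection{From debates to formulas}

A \emph{gate of height $0$} is a constant, or an AND or OR of at most $r$ variables. For $h\ge1$, an \emph{OR gate of height $h$} is the OR of at most $N^{r+1}$ AND gates of height $h-1$, called its children. AND gates are defined symmetrically. By inserting gates with one child, a variable or a constant can be regarded as a gate of either type and any height. A gate is \emph{simple} if, throughout its tree, each gate has at most $N+2$ children and each gate of height $0$ is a variable or a constant.

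\begin{lem}[Debates as formulas]\label{lem:formula}
For large $N$, the value of a sequential debate of length $r$ with $h$ turns is a gate of height $h$. It is an OR gate if Pro speaks first and an AND gate otherwise. It is simple if the debate is alternating.
\end{lem}

\begin{proof}
Work backward through the turns. At the start of a turn of Pro, the value is an OR over her at most $(N+1)^r$ possible lists. The term for a list is the AND of the variables in the list and the continuation value. In the last turn, this term is a gate of height $0$. In an earlier turn, the continuation value is an AND gate of positive height, and we add the variables to it as at most $r$ extra children. Con's turns are symmetric, because he can present an aspect exactly when its variable is false. In an alternating debate, each turn has $N+1$ lists, and each list has at most one variable.
\end{proof}

\subsection{Counting pivotal aspects}

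For an OR gate $G$, define the \emph{pivot count}
\[
s_G(S)=\#\{i\notin S:\ G(S)=0,\ G(S+i)=1\}.
\]
For an AND gate $G$, let
\[
s_G(S)=\#\{i\in S:\ G(S)=1,\ G(S-i)=0\}.
\]
Exchanging the two debaters replaces $G(S)$ by $1-G([N]\setminus S)$ and exchanges these definitions. So it is enough to prove bounds for OR gates.

Let $S_p$ contain each aspect independently with probability $p$. For a random variable $X$, write $\|X\|_m=(\E|X|^m)^{1/m}$. Put
\[
\kappa_h=\ell^h/\ln2.
\]

\begin{lem}[Pivot counts]\label{lem:pivots}
Let $G$ be a gate of height $h$, where $1\le h\le r$. The following bounds hold uniformly in $G$.
\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $r$, such that for all $m\ge1$ and $p\in[0.4,0.6]$,
\[
\|s_G(S_p)\|_m\le Cm(m+\ell)^{h-1}.
\]
\item[(ii)] If $G$ is simple and $p=1/2+o(1)$, then
\[
\|s_G(S_p)\|_\ell\le(1+o(1))\kappa_h/e.
\]
If in addition $h\ge2$, then $\E s_G(S_p)\le(1+o(1))\kappa_{h-1}/e$.
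\end{enumerate}
\end{lem}

Here is the idea. Suppose that each true child of an OR gate has about $K$ pivots, and that the gate is false with $\lambda K$ pivots. Reveal Pro's aspects in random order. Each pivot of the gate was already a pivot during roughly the last $1/K$ fraction of this process, and none of them was revealed. This has probability about $e^{-\lambda}$. At the root, the relevant quantity is $\lambda e^{-\lambda}\le1/e$. Below the root, a debater picks among about $N$ gates, so $\lambda$ can be as large as $\ln N$.

The obstacle is that the rare event selected at one layer may itself inflate the pivot counts in the layer below. A union bound handles this at the cost of a constant factor, which gives part (i). For part (ii), we show that the effect of the rare event can be undone by adding a sparse random set of aspects, and that this addition preserves almost all pivots in the layer below.

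The next lemma converts pivot counts into slopes.

\begin{lem}[From pivots to slopes]\label{lem:slopes}
Suppose that $v$ is an OR gate $G$ of height between $1$ and $r$. Let $j$ be central and let $p=(j+N^{2/3})/N$. Then, uniformly in $G$ and $j$,
\[
d_j\le(2+o(1))\E s_G(S_p)+o(1).
\]
\end{lem}

\section{Optimal debates}\label{sec:opt}

\subsection{Optimality of tree debates}

\begin{thm}[Optimal sequential debates]\label{thm:opt}
Fix $r\ge2$. The maximum worth of a sequential debate of length $r$ is
\[
\Bigl(\frac{2}{e\ln2}+o(1)\Bigr)(\ln N)^{r-1}.
\]
A sequential debate of length $r$ with $h$ turns has worth $O((\ln N)^{h-1})$. Hence, for large $N$, every optimal sequential debate is alternating, and it is strictly better than every one-shot debate of the same length.
\end{thm}

\begin{proof}
By symmetry, assume that Pro speaks first. By Lemma~\ref{lem:formula}, the value is an OR gate $G$ of height $h$. By \eqref{eq:central} and Lemma~\ref{lem:slopes}, there is some $p=1/2+o(1)$ such that
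\[
W\le(2+o(1))\E s_G(S_p)+o(1).
\]
Lemma~\ref{lem:pivots}(i) with $m=1$ gives $W=O(\ell^{h-1})$. If $h=r$, then the debate is alternating and $G$ is simple, so Lemma~\ref{lem:pivots}(ii) gives $W\le(2/e+o(1))\kappa_{r-1}$. Theorem~\ref{thm:tree} supplies the matching lower bound. The comparison with one-shot debates follows from Lemma~\ref{lem:oneshot}.
\end{proof}

\subsection{Two arguments and debate consistency}

Consider an alternating debate of length two. Call an opening argument \emph{live} if the first speaker wins when it is met with a blank. The debate is \emph{consistent} if, for any two distinct aspects $i$ and $i'$ that are live openings, the second speaker wins after at least one of the transcripts $(i,i')$ and $(i',i)$. This is the debate consistency principle of \citet{GR01}. We impose it only on live openings, which makes the next result stronger.

\begin{thm}[Two arguments]\label{thm:two}
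The maximum worth over all debates of length two is $(2/e+o(1))\log_2N$. One-shot debates of length two have worth at most $4+o(1)$, and consistent alternating debates have worth at most $24+o(1)$. Hence, for large $N$, every optimal debate of length two is alternating and inconsistent.
\end{thm}

\begin{proof}
A debate of length two is either alternating or equivalent to a one-shot debate. In view of Lemma~\ref{lem:oneshot} and Theorem~\ref{thm:opt}, only the bound for consistent debates remains.

Assume that Pro opens. For a live opening $a$, let $T_a$ consist of the aspects that are winning replies to $a$, together with $a$ itself unless $a$ is the blank. Then $v(S)=1$ if and only if $T_a\subseteq S$ for some live $a$.

Suppose that $n$ live aspects have $|T_a|=m$. For each pair of them, consistency puts one in the set of the other. So $\binom n2\le n(m-1)$, and $n\le2m-1$. Counting the blank, at most $2m$ live openings have $|T_a|=m$.

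Draw $S$ uniformly with $|S|=j$, and delete a uniform element. The verdict changes only if some $T_a$ is contained in $S$ and contains the deleted element. With $p=j/N$, this has probability at most $p^mm/j$ when $|T_a|=m$. For central $j$, we get
\[
d_j\le\sum_{m\ge1}2m^2p^{m-1}=\frac{2(1+p)}{(1-p)^3}=24+o(1).
\]
Now apply \eqref{eq:central}.
\end{proof}

\begin{rem}[Why consistency is costly]
A good two-argument debate offers Pro nearly $N$ openings, each with only about $\log_2N$ winning replies. Under consistency, only $O(\log N)$ openings can have so few winning replies.
\end{rem}

\section{Eliminating mistakes}\label{sec:long}

With a fixed number of arguments, a sequential debate errs almost half the time. We now ask how long a debate must be in order to be reliable.

\begin{thm}[Length of reliable debates]\label{thm:long}
Let $r_N=\ln N/\ln\ln N$.
\begin{enumerate}
\item[(i)] Over all formats, the minimum length of a debate that never errs is $(1+o(1))r_N$. Alternating debates achieve this asymptotic length.
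\item[(ii)] Fix $\eps>0$. The minimum mistake probability of a sequential debate of length $r$ tends to $1/2$ if $r\le(1/2-\eps)r_N$, and it tends to $0$ if $r\ge(1/2+\eps)r_N$.
\end{enumerate}
\end{thm}

Each layer of a tree multiplies the imbalance $|S|/N-1/2$ by about $\ln N$. The imbalance is of order $N^{-1/2}$ in a typical state and of order $N^{-1}$ in the closest states, which accounts for the factor of two. To be correct in every state, we must also replace the fixed classes of Section~\ref{sec:tree}, since a debater may hold no aspect in some class. We let each debater begin with an argument that selects a partition suited to his or her own aspects.

\section{Conclusion}\label{sec:conc}

With many aspects, the value of a sequential debate is governed by the number of times that the floor changes hands. We have found the exact asymptotic worth of the best sequential debate of each fixed length, and the length needed to eliminate mistakes. For two arguments, the superiority of sequential debate and the failure of debate consistency hold for all large $N$.

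Two questions remain. Our results are asymptotic, so they do not identify the optimal rule for a given small $N$. Also, for $r\ge3$ a format can combine a simultaneous round with other rounds. Theorem~\ref{thm:long}(i) covers these formats, but Theorem~\ref{thm:opt} does not, and we do not know whether they can beat tree debates of the same fixed length.

\appendix

\section{Omitted proofs}\label{sec:proofs}

Throughout the appendix, $N$ is sufficiently large.

\subsection{Revealing the aspects in random order}

Give the aspects independent labels $U_i$, uniform on $[0,1]$, and let $S_t=\{i:U_i\le t\}$. Fix a window $[p-\delta,p]\subseteq[1/4,3/4]$. Call a set \emph{nearby} if it differs in at most two elements from $S_t$ for some $t$ in the window. For every function $\phi\ge0$,
\begin{equation}\label{eq:max}
\E\max_{Z\text{ nearby}}\phi(Z)\le N^4\max_{t\in[p-\delta,p]}\E\phi(S_t).
\end{equation}
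To see this, let $\bar\phi(S)$ be the sum of $\phi$ over the sets within distance two of $S$. There are at most $N^2$ such sets, and changing one element changes the probability of a set by a factor of at most $3$. So $\E\bar\phi(S_t)\le9N^2\E\phi(S_t)$. The maximum in \eqref{eq:max} is at most
\[
\bar\phi(S_{p-\delta})+\sum_i\one\{p-\delta<U_i\le p\}\,\bar\phi(S_{U_i}).
\]
The $i$th summand has mean $\int_{p-\delta}^p\E[\bar\phi(S_t)\mid i\in S_t]\,dt\le2\max_t\E\bar\phi(S_t)$. Since $9N^2(1+2N)\le N^4$, this proves \eqref{eq:max}.

Now let $G$ be an OR gate of positive height, with children denoted by $c$. Define
\[
D=\{G(S_p)=0\},\qquad J=\int_{p-\delta}^p\frac{s_G(S_t)}{1-t}\,dt,\qquad\gamma=\frac{1-p+\delta}{p-\delta},
\]
and
\[
\Lambda=\max\{s_c(S_t+i):\ t\in[p-\delta,p],\ i\notin S_t,\ c\text{ a child of }G\}.
\]
Empty maxima are zero.

We also use a \emph{greedy process} $(Q_t)_{t\in[p-\delta,p]}$. It starts at $Q_{p-\delta}=S_{p-\delta}$. When aspect $i$ arrives at time $U_i$, it is added if $G$ is false on the enlarged set, and it is rejected otherwise. Thus $Q_t\subseteq S_t$, and the two processes coincide on $D$.

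Let $\tau_i$ be the first time in the window at which $G(Q_t+i)=1$, with $\tau_i=\infty$ if there is none. By monotonicity, $i$ is rejected if it arrives at any time after $\tau_i$. A given history of $Q$ up to time $t$ therefore restricts an aspect $i\notin Q_t$ only through the condition $U_i>\min\{\tau_i,t\}$. This gives the following property.
\begin{quote}
$(\ast)$\quad Given the history of $Q$ up to time $t$, the labels of the aspects $i\notin Q_t$ are independent, and $U_i$ is uniform on $(\min\{\tau_i,t\},1]$.
\end{quote}
For the same reason, $(\ast)$ holds at the first time that $Q$ enters a given family of sets.

\begin{lem}[One layer]\label{lem:step}
The following hold.
\begin{enumerate}
\item[(i)] $s_G(S_p)\le\E[(\gamma\Lambda+1/\delta)J\one_D\mid S_p]$.
\item[(ii)] If $\Phi\ge0$ is a function of the path of $Q$, then $\|\Phi J\one_D\|_m\le(m/e)\|\Phi\|_m$ for all $m\ge1$.
\end{enumerate}
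\end{lem}

\begin{proof}
(i) Condition on $S_p$. We may assume that $D$ holds. For each $i$ counted by $s_G(S_p)$, choose a child $c_i$ with $c_i(S_p+i)=1$. Run time backward from $p$. Each element of $S_t$ leaves at rate $1/t$. So $c_i(S_t+i)$ drops to zero at rate at most $s_{c_i}(S_t+i)/t$. It either drops during the window or equals one throughout. Hence
\[
1\le\E\Bigl[\int_{p-\delta}^p\Bigl(\frac{s_{c_i}(S_t+i)}{t}+\frac{c_i(S_t+i)}{\delta}\Bigr)dt\Bigm|S_p\Bigr].
\]
We have $s_{c_i}(S_t+i)\le\Lambda\,c_i(S_t+i)$. Also $\sum_ic_i(S_t+i)\le s_G(S_t)$, because $G(S_t)=0$. Sum over $i$ and use $\int_{p-\delta}^ps_G(S_t)\,dt\le(1-p+\delta)J$.

(ii) Define $\tilde J$ as $J$, but with $Q_t$ in place of $S_t$. Then $\tilde J=J$ on $D$. If $G(S_{p-\delta})=1$, then $D$ fails. Otherwise, $D$ is the event that no aspect is rejected, and $s_G(Q_t)=\#\{i:\tau_i\le t\}$. In this case, $(\ast)$ gives
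\[
\P(D\mid Q)=\prod_{i:\tau_i\le p}\frac{1-p}{1-\tau_i}=\exp\Bigl(-\sum_{i:\tau_i\le p}\int_{\tau_i}^p\frac{dt}{1-t}\Bigr)=e^{-\tilde J}.
\]
Therefore $\E[\Phi^mJ^m\one_D]\le\E[\Phi^m\tilde J^me^{-\tilde J}]\le(m/e)^m\E\Phi^m$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pivots}(i)}

Let $\delta=1/(10r)$ and $I_h=\{p:|p-1/2|\le1/4-h\delta\}$. For $h\le r$, this interval contains $[0.4,0.6]$. We prove the bound for $p\in I_h$ by induction on $h$. Since $I_h$ is symmetric about $1/2$, we may assume that $G$ is an OR gate.

The window $[p-\delta,p]$ lies in $I_{h-1}$. On this window, every child satisfies $\|s_c(S_t)\|_m=O((m+\ell)^{h-1})$ for all $m\ge1$. For $h=1$ this holds because $s_c\le r$, and otherwise it is the induction hypothesis. Apply \eqref{eq:max} to $\phi=\sum_cs_c^{m+\ell}$. Since $(N^{r+5})^{1/(m+\ell)}\le e^{r+5}$, we get
\begin{equation}\label{eq:crude}
\|\Lambda\|_m\le\|\Lambda\|_{m+\ell}=O((m+\ell)^{h-1}).
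\end{equation}
By Lemma~\ref{lem:step}(i), Jensen's inequality, and Cauchy--Schwarz,
\[
\|s_G(S_p)\|_m\le\|\gamma\Lambda+1/\delta\|_{2m}\,\|J\one_D\|_{2m}.
\]
The first factor is $O((m+\ell)^{h-1})$ because $\gamma\le3$. The second is at most $2m/e$ by Lemma~\ref{lem:step}(ii). \qed

\subsection{Proof of Lemma~\ref{lem:pivots}(ii)}\label{sec:sharp}

We argue by induction on $h$, for all sequences $p=1/2+o(1)$ at once. For $h=1$, a nonconstant simple AND gate is the AND of $n$ distinct variables, for some $n$. Then
\[
\|s_G(S_p)\|_\ell=np^{n/\ell}\le\frac{\ell}{e\ln(1/p)}=(1+o(1))\kappa_1/e.
\]
OR gates are symmetric.

Let $h\ge2$ and let $G$ be a simple OR gate. Take
\[
\delta=\ell^{3/2-h},\qquad\eps=\ell^{-1/4}.
\]
Then $\delta=o(1)$, $\gamma=1+o(1)$, and $1/\delta=o(\kappa_{h-1})$. By part (i), the bound \eqref{eq:crude} also holds for this window.

\paragraph{Step 1: Fragile sets are rare.}
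Let $g$ be a grandchild of $G$, so $g$ is an OR gate of height $h-2$. Let $R_x$, for $x\in[0,1]$, be an independent copy of the process $S_x$. For a set $Z$, put
\[
\pi_g(Z)=(1-g(Z))\,\P\bigl(g(Z\cup R_{5\delta})=1\bigr).
\]
Call $Z$ \emph{fragile} if $\pi_g(Z)>\eps$ for some grandchild $g$.

For $x\le5\delta$, each absent aspect enters $R_x$ at rate $1/(1-x)\le2$. Hence
\[
\pi_g(Z)\le2\int_0^{5\delta}\E s_g(Z\cup R_x)\,dx.
\]
For $t$ in the window, $S_t\cup R_x$ is distributed as $S_{t+(1-t)x}$. So Minkowski's inequality and part (i) give
\[
\|\pi_g(S_t)\|_\ell=O(\delta\ell^{h-2})=O(\ell^{-1/2}).
\]
(When $h=2$, use $s_g\le1$ in place of part (i).) By Markov's inequality, $\P(\pi_g(S_t)>\eps)\le(C\ell^{-1/4})^\ell$ for a constant $C$. Let $B$ be the event that some nearby set is fragile. By \eqref{eq:max},
\begin{equation}\label{eq:bad}
\P(B)\le N^4(N+2)^2(C\ell^{-1/4})^\ell,\qquad\text{so}\qquad\P(B)^{1/(2\ell)}=o(1).
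\end{equation}

\paragraph{Step 2: The greedy process does not inflate pivot counts.}
A \emph{witness} at a set $Z$ is a pair $(i,c)$ such that $i\notin Z$, the child $c$ is true at $Z+i$, and no set obtained by deleting one element from $Z+i$ is fragile. Its \emph{size} is $s_c(Z+i)$. Let $\Lambda'$ be the largest size of a witness at any $Q_t$. Then $\Lambda'$ is a function of the path of $Q$, and $\Lambda'=\Lambda$ on $D\setminus B$. We claim that, for every $\lambda>0$,
\begin{equation}\label{eq:transfer}
\P(\Lambda'\ge\lambda)\le\frac2\delta\sum_c\P\bigl(s_c(S_{p+\delta})\ge(1-2\eps)\lambda\bigr).
\end{equation}

On the event $\Lambda'\ge\lambda$, let $\tau$ be the first time at which $Q_\tau$ has a witness of size at least $\lambda$. Condition on the history of $Q$ up to $\tau$. Choose such a witness $(i,c)$ by a fixed rule, and let $Y=Q_\tau+i$. By $(\ast)$, the aspects outside $Q_\tau$ belong to $S_{p+\delta}$ independently. Each does so with probability $(p+\delta-t)/(1-t)$ for some $t$ in the window, and this probability lies in $[\delta,5\delta]$.

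In particular, $i\in S_{p+\delta}$ with probability at least $\delta$. Condition on this event too. Then $S_{p+\delta}\supseteq Y$, so $c$ is true at $S_{p+\delta}$. Moreover, $S_{p+\delta}\setminus Y$ is stochastically contained in $R_{5\delta}$.

Let $i'$ be counted by $s_c(Y)$. Some child $g$ of $c$ is false at $Y-i'$. Since $Y-i'$ is not fragile and $g$ is increasing, $g$ is also false at $S_{p+\delta}-i'$ with probability at least $1-\eps$. In that case $i'$ is counted by $s_c(S_{p+\delta})$. By Markov's inequality, with probability at least $1/2$, at most a $2\eps$ fraction of these pivots is lost.

Thus, given $\Lambda'\ge\lambda$, some child satisfies $s_c(S_{p+\delta})\ge(1-2\eps)\lambda$ with probability at least $\delta/2$. This proves \eqref{eq:transfer}.

Integrate \eqref{eq:transfer} against $\ell\lambda^{\ell-1}d\lambda$ and apply the induction hypothesis at $p+\delta$. Since $(2(N+2)/\delta)^{1/\ell}\to e$, we obtain
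\begin{equation}\label{eq:lambda}
\|\Lambda'\|_\ell\le\frac{(2(N+2)/\delta)^{1/\ell}}{1-2\eps}\max_c\|s_c(S_{p+\delta})\|_\ell\le(1+o(1))\kappa_{h-1}.
\end{equation}

\paragraph{Step 3: Closing the induction.}
Let $m\in\{1,\ell\}$. By Lemma~\ref{lem:step}(i) and Jensen's inequality,
\[
\|s_G(S_p)\|_m\le\|(\gamma\Lambda'+1/\delta)J\one_D\|_m+\|(\gamma\Lambda+1/\delta)J\one_D\one_B\|_m.
\]
By Lemma~\ref{lem:step}(ii) and \eqref{eq:lambda}, the first term is at most $(1+o(1))(m/e)\kappa_{h-1}$. By H\"older's inequality, the second is at most
\[
\|\gamma\Lambda+1/\delta\|_{4m}\,\|J\one_D\|_{4m}\,\P(B)^{1/(2m)}=O(\ell^{h-1})\cdot O(m)\cdot o(1),
\]
where we used \eqref{eq:crude}, Lemma~\ref{lem:step}(ii), and \eqref{eq:bad}. Hence
\[
\|s_G(S_p)\|_m\le(1+o(1))(m/e)\kappa_{h-1}.
\]
The cases $m=\ell$ and $m=1$ are the two claims. \qed

\subsection{Proof of Lemma~\ref{lem:slopes}}

We first show that the slopes cannot fall quickly. Let $|n-N/2|\le4N^{2/3}$. By Lemma~\ref{lem:pivots}(i) with $m=\ell$ and Markov's inequality, $\P(s_G(S_{n/N})>\ell^{2r})\le N^{-4}$. Also, $\P(|S_{n/N}|=n)\ge1/(N+1)$ and $s_G\le N$. Therefore
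\[
\E[s_G(S)^2\mid|S|=n]\le2\ell^{4r}.
\]

Draw $S$ uniformly with $|S|=n$, and draw distinct $i,i'$ uniformly from outside $S$. Then
\begin{align*}
q_{n+1}-q_n&=\P\bigl(G(S)=0,\ G(S+i)=1\bigr),\\
q_{n+2}-q_{n+1}&=\P\bigl(G(S+i')=0,\ G(S+i'+i)=1\bigr).
\end{align*}
The first event implies the second unless both $i$ and $i'$ are counted by $s_G(S)$. That exception has probability $O(\ell^{4r}/N^2)$. So $d_{n+2}\ge d_{n+1}-O(\ell^{4r}/N)$. It follows that
\[
d_{j'}\ge d_j-o(1)\qquad\text{whenever}\quad j\le j'\le j+2N^{2/3}.
\]

Next, $\E[s_G(S)\mid|S|=n]=(N-n)d_{n+1}/N$ for every $n<N$. Hence
\[
\E s_G(S_p)=(1-p)\E d_{1+X},\qquad X\sim\mathrm{Bin}(N-1,p).
\]
With probability $1-o(1)$, we have $j\le1+X\le j+2N^{2/3}$. Since all slopes are nonnegative, $\E s_G(S_p)\ge(1/2-o(1))(d_j-o(1))$. \qed

\subsection{Proof of Theorem~\ref{thm:long}}

\paragraph{Constructing the tree.}
Let $0<\eta<1/2$ and $h_0=\lceil\ln(1/\eta)/\ln(L/3)\rceil$. Take the random tree of Section~\ref{sec:tree} with $h_0+6$ layers, an OR gate at the root, and $M$ children at every gate above the bottom. Fix a state with $|p-1/2|\ge\eta$, where $p=|S|/N$. Let $u_h=ue^{z_h}$, so that $u_{h+1}=(1-u_h)^M$.

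We have $|z_1|\ge\eta$. The signs of the $z_h$ alternate, and $z_h>0$ exactly when being active in layer $h$ agrees with the correct verdict. By \eqref{eq:psi}, the map $\psi$ is decreasing, and $|\psi'|\ge Mu/e\ge L/3$ on $[-1,1]$. Thus
\[
|z_{h+1}|\ge(L/3)\min\{|z_h|,1\}.
\]
It follows that $|z_{h_0+1}|\ge1$, and that $z_h\ge L/3$ for some $h\in\{h_0+2,h_0+3\}$. For this $h$, we have $u_h\ge u^{2/3}$. Since $Mu^{2/3}=N^{1/3+o(1)}$, the recursion gives
\begin{align*}
u_{h+1}&\le\exp(-N^{1/4}),&u_{h+2}&\ge1-M\exp(-N^{1/4}),\\
u_{h+3}&\le\bigl(M\exp(-N^{1/4})\bigr)^M\le4^{-N},&u_{h+4}&\ge1-M4^{-N}.
\end{align*}
The root is in layer $h+3$ or $h+4$. In either case, it is wrong with probability less than $2^{-N}$. By a union bound, some tree is correct in every state with $|p-1/2|\ge\eta$.

\paragraph{Implementing the tree in every state.}
Choose a table $\chi\colon[N]^2\to[M]$ uniformly at random. Call $a\in A$ a \emph{key} for a set $A\subseteq[N]$ if $\{\chi(a,i):i\in A\}=[M]$. Suppose that $|A|>N/2$. A given $a\in A$ fails to be a key with probability at most $Me^{-N/(2M)}<1/4$, independently across $a$. So $A$ has no key with probability less than $2^{-N}$. Fix a table for which every such $A$ has a key.

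The debate begins with one argument from Pro and then one from Con. After that, the debaters descend the tree. If a debater's initial argument was the aspect $a$, then presenting $i$ selects child $\chi(a,i)$. If either of these arguments is a blank, the first child is selected. Bottom gates are played as before. The debater who holds the majority can begin with a key and then select any child at each of his or her gates. So this debater wins whenever the tree is correct.

This debate is alternating and has length $h_0+8$. With $\eta=1/(2N)$, it never errs and has length $(1+o(1))r_N$. With $\eta=1/(\ell\sqrt N)$, it errs with probability $O(1/\ell)$ and has length $(1/2+o(1))r_N$. A longer debate can ignore its extra arguments. This proves the positive halves of (i) and (ii).

\paragraph{Short debates are unreliable.}
The \emph{average sensitivity} $I(f)$ of a Boolean function $f$ is the expected number of coordinates whose flip changes $f$, at a uniform input. We use the main theorem of \citet{R18}: there is an absolute constant $C$ such that, for every $d\ge1$, a function computed by a formula of depth $d+1$ with at most $s$ leaves, with AND and OR gates of unbounded fan-in and literals at the leaves, satisfies
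\[
I(f)\le\bigl(C(1+d^{-1}\ln s)\bigr)^d.
\]

Take a sequential debate of any length $r$. The construction in Lemma~\ref{lem:formula} writes $v$ as a formula of depth at most $r+1$. There are at most $2(N+1)^r$ partial transcripts, and each contributes at most $r+1$ leaves. Hence $I(v)\le(C'\ell)^r$ for an absolute constant $C'$. If $r\le(1/2-\eps)r_N$, then $I(v)=o(\sqrt N)$.

Since $v$ is increasing, $I(v)=\sum_jd_j\,\P(\mathrm{Bin}(N-1,1/2)=j-1)$. Fix $K>0$. For $|j-N/2|\le K\sqrt N$, the probability in this sum is at least $c_K/\sqrt N$, for some $c_K>0$. For other $j$, we have $w_j\le e^{-2K^2}$. Therefore
\[
\E[v\sigma]=\sum_jw_j(q_j-q_{j-1})\le\frac{I(v)}{c_K\sqrt N}+e^{-2K^2}.
\]
Let $N\to\infty$ and then $K\to\infty$. Since $\E[v\sigma]\ge0$, the mistake probability tends to $1/2$. This completes (ii).

\paragraph{Debates that never err are long.}
Take a debate of length $r$, in any format, that never errs. In every state, the correct side has a mixed strategy that wins surely, and hence a pure strategy that beats every sequence of opposing moves. Make the debate sequential by listing the arguments of each round one at a time. These pure strategies remain available and still win. So majority on $N$ variables has a formula of depth at most $r+1$ with at most $2(r+1)(N+1)^r$ leaves.

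Let $n=(N-1)/2$. By fixing $n+1$ of the variables, we obtain such a formula for each threshold function $\theta_m=\one\{x_1+\dots+x_n\ge m\}$, where $0\le m\le n+1$. The parity of $x_1,\dots,x_n$ is the OR of $\theta_m\wedge\neg\theta_{m+1}$ over odd $m\le n$. After pushing negations to the leaves, this is a formula of depth at most $r+3$ with at most $2N(r+1)(N+1)^r$ leaves. Parity has average sensitivity $n$, so Rossman's theorem gives $n\le(C''\ell)^{r+2}$ for an absolute constant $C''$. Thus $r\ge(1-o(1))r_N$, which completes (i). \qed

\end{document}
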